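\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\Exp{\mathrm{Exp}}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\p{\partial}
\def\e{\varepsilon}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\av#1{\langle #1\rangle}

\begin{document}

\title[Quasi-negative holomorphic sectional curvature]{Hermitian manifolds with quasi-negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact Hermitian manifolds with non-positive holomorphic sectional curvature whose bisectional curvature is bounded above by a multiple of $-\Ric$ plus a multiple of $-H$. We show that either the canonical line bundle is ample, or a flat complex line passes through every point. In particular, quasi-negative holomorphic sectional curvature forces ampleness in this class. No K\"ahler assumption is made on the metric or on the manifold.
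\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact connected Hermitian manifold. The holomorphic sectional curvature $H_g$ of its Chern connection is \emph{quasi-negative} if $H_g\le0$ everywhere and $H_g<0$ in all directions at some point. For K\"ahler metrics this condition makes $K_M$ ample, by the work of Wu--Yau \cite{WY,WY2}, Tosatti--Yang \cite{TY} and Diverio--Trapani \cite{DT}. Yang and Zheng \cite[Conjecture 1.1(b)]{YZ} conjectured the same for every Hermitian metric. Wan \cite{Wan} proved this when $M$ is known in advance to be K\"ahler, or of Fujiki class $\mathcal C$.

Two cases are known with no assumption on $M$. Lee \cite{Lee} used a Hermitian curvature flow to treat metrics with Griffiths non-positive curvature whose first Ricci curvature is negative at a point. Qin and Tian \cite{QT}, extending the K\"ahler case \cite{OAI}, proved that compact hyperbolic manifolds have ample canonical bundle, which covers $H_g<0$. The first result allows flat directions but no positive bisectional curvature. The second allows positive bisectional curvature but no flat directions. The following theorem allows both.

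\begin{thm}\label{main}
Let $(M,g)$ be a compact Hermitian manifold with $H_g\le0$. Suppose that there are a Hermitian metric $h$, possibly equal to $g$, and constants $a,b\ge0$ such that
\begin{equation}\label{D}
R^h(X,\bar X,Y,\bar Y)\le\big(-a\,\Ric^h(X,\bar X)-b\,H_g(X)|X|_g^2\big)\,|Y|_h^2
\end{equation}
for all non-zero $X,Y\in T^{1,0}_xM$ and all $x\in M$. Then exactly one of the following holds.
\begin{enumerate}
\item $K_M$ is ample.
\item Through every point of $M$ passes a holomorphic map $f:\C\to M$ with $|f'|_g\equiv1$, $H_g(f')\equiv0$ and $R^h(f',\bar f',\cdot,\cdot)\equiv0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{main2}
Under the assumptions of Theorem \ref{main}, suppose that $H_g$ is quasi-negative, or that $\Ric^h$ is negative definite at one point. Then $K_M$ is ample. In particular, $M$ is projective and carries a K\"ahler--Einstein metric.
\end{cor}

The case $h=g$, $a=b=0$ is the ampleness theorem of \cite{Lee}. If $H_g<0$, then \eqref{D} holds for large $b$, and we recover \cite[Corollary 1.1]{QT}. The corollary also applies to every quasi-negative metric whose bisectional curvature in each direction $X$ is at most a fixed multiple of $|H_g(X)|$. For $b=0$, condition \eqref{D} says that $T^*M\otimes K_M^{a}$ is Griffiths semi-positive. This holds for large $a$ whenever $K_M$ is ample. Thus, for a metric with quasi-negative $H_g$, condition \eqref{D} is necessary and sufficient for ampleness.

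We do not prove the full conjecture. We do not know how to deduce \eqref{D} from quasi-negativity, even for the real bisectional curvature of \cite{YZ}.

The main step is a strong maximum principle: if one line as in (2) exists, then such lines pass through every point. That a linear bound on the curvature in terms of a non-positive trace should give a strong maximum principle is the idea behind \cite{BW,Liu,Lee}. We implement it on a space of holomorphic discs, without a flow.

The method of varying an extremal disc along a frame that is unitary on the boundary comes from \cite{OAI}; see also \cite{LSWZ,QT}. Our route to ampleness, through a bounded disc envelope and a volume bound for a Monge--Amp\`ere equation, follows the scheme of \cite{QT}. These works penalize the area or the boundary energy of the disc. We instead confine its boundary to a tube, in the spirit of the Poletsky--Rosay theory \cite{Ro}, by means of a logarithmic barrier. The resulting estimates are uniform for arbitrarily large flat discs, which is what the maximum principle requires.

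Section 2 contains the curvature inequalities and a Schwarz lemma. In Section 3 we set up the deformation of discs. In Section 4 we prove ampleness when there is no line as in (2). Section 5 contains the strong maximum principle and the proofs of the main results.

\section{Chern connection}

All curvatures are those of the Chern connection. Our conventions are
$$R_{i\bar jk}{}^l=-\p_{\bar j}\Gamma^l_{ik},\qquad \Ric^h_{i\bar j}=-\p_i\p_{\bar j}\log\det h,\qquad H_g(X)=\frac{R^g(X,\bar X,X,\bar X)}{|X|_g^4}.$$
The assumptions of Theorem \ref{main} are in force from now on. Unless stated otherwise, $C$ denotes a constant depending only on $M,g,h,a,b$. Put
$$\theta(X)=-\Ric^h(X,\bar X),\qquad \kappa(X)=-H_g(X)|X|_g^2\ge0,\qquad\kappa(0)=0.$$
We also write $\theta$ for the closed $(1,1)$-form $-\Ric^h$, which represents $2\pi c_1(K_M)$.

Let $D_r=\{|z|<r\}$, $D=D_1$, $\T=\p D$ and $\Delta=\p_z\p_{\bar z}$. Write $\av v_r$ for the mean of $v$ over $|z|=r$. Jensen's formula reads
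\begin{equation}\label{jensen}
\av v_r-v(0)=\frac1\pi\int_{D_r}\log\frac{r^2}{|z|^2}\,\Delta v\,dA .
\end{equation}
If $f$ is a holomorphic curve and $\xi\not\equiv0$ is a holomorphic section of $f^*T^{1,0}M$, then for any Hermitian metric $k$,
\begin{equation}\label{bochner}
\Delta\log|\xi|_k^2\ge-R^k(f',\bar f',\xi,\bar\xi)/|\xi|_k^2 .
\end{equation}
In particular $\Delta\log|f'|_g^2\ge\kappa(f')\ge0$. So $|f'|_g$ obeys the maximum principle, and an entire curve with bounded derivative has constant speed. It follows that $M$ contains no rational curve.

\begin{lma}\label{mu}
There are $c\ge2$ and $\Lambda>0$ such that $\mu=\theta+c\kappa$ satisfies
$$\kappa\le\mu,\qquad|\theta|\le\Lambda\mu,\qquad |R^h(X,\bar X,Y,\bar Y)|\le\Lambda\,\mu(X)|Y|_h^2 .$$
\end{lma}

\begin{proof}
The trace of \eqref{D} in $Y$ gives $-\theta\le n(a\theta+b\kappa)$, hence $\theta\ge-nb\kappa$. Take $c=nb+2$. Then $\kappa\le\mu$ and $|\theta|\le\mu+c\kappa\le C\mu$. By \eqref{D}, the eigenvalues of $R^h(X,\bar X,\cdot,\cdot)$ are at most $C\mu(X)$. Their sum is $-\theta(X)\ge-C\mu(X)$, so they are also at least $-C\mu(X)$.
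\end{proof}

If $f$ is non-constant and $\Delta\psi=\theta(f')$, then
\begin{equation}\label{subh}
\Delta\big(c\log|f'|_g^2+\psi\big)\ge\mu(f')\ge0 .
\end{equation}

\begin{defn}
A \emph{null line} is a holomorphic map $f:\C\to M$ with $|f'|_g\equiv1$ and $\mu(f')\equiv0$.
\end{defn}

By Lemma \ref{mu}, the null lines are exactly the maps in Theorem \ref{main}(2).

\begin{lma}\label{schwarz}
Suppose that there is no null line. If $f:D\to M$ is holomorphic and $\Delta\psi=\theta(f')$, then for all $z\in D$,
$$c\log\big(1+(1-|z|^2)^2|f'(z)|_g^2\big)\le C+\sup_D\psi-\psi(z).$$
\end{lma}

\begin{proof}
There is $\e>0$ such that $\int_D\mu(f')\,dA\le\e$ implies $|f'(0)|_g\le C$. Otherwise Brody's reparametrization \cite{Br}, together with the conformal invariance of this integral, gives a non-constant entire curve with bounded derivative on which $\mu$ vanishes. After rescaling, this is a null line.

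For the lemma we may assume that $z=0$, that $|f'(0)|_g\ge1$, and that $f$ and $\psi$ are smooth on $\bar D$. Put $u=c\log|f'|_g^2+\psi$. Let $z_0$ maximize $u+2c\log(1-|z|)$, and let $r=(1-|z_0|)/2$. On the disc $|z-z_0|\le r$ we have $u\le u(z_0)+2c\log2$. By \eqref{jensen} and \eqref{subh}, for $0<t<1$,
$$\log(1/t^2)\int_{|z-z_0|<tr}\mu(f')\,dA\le2\pi c\log2 .$$
Taking $t$ small and fixed, we get $r|f'(z_0)|_g\le C$. Therefore
$$u(0)\le u(z_0)+2c\log(2r)\le C+\psi(z_0).\qedhere$$
\end{proof}

\section{Deformation of holomorphic discs}

Fix a real-analytic Hermitian metric on $M$. Its Christoffel symbols extend to functions $\Gamma(x,x')$ near the diagonal of $M\times M$, holomorphic in $x$ and anti-holomorphic in $x'$. For fixed $x'$ they define a holomorphic connection near $x'$. Let $\Exp_{x,x'}$ be the exponential map of this connection at $x$.

By compactness there is $\e_0\in(0,1)$ with the following properties. The map $\Exp_{x,x'}(y)$ is defined for $d(x,x')<\e_0$ and $y\in T^{1,0}_xM$ with $|y|_g<\e_0$. It is holomorphic in $(x,y)$ and anti-holomorphic in $x'$. As a function of $y$, it is a biholomorphism onto a set containing a ball of fixed radius about $x$, with uniform bounds on its derivatives and those of its inverse. Its differential at $y=0$ is the identity.

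A \emph{closed disc} is a holomorphic map from a neighbourhood of $\bar D$ to $M$. We say that a closed disc $f_0$ has \emph{size at most} $S\ge1$ if it is holomorphic on $D_{1+1/S}$ with $|f_0'|_g\le S$. Put $\eta_0=\e_1/S$, where $\e_1$ is a small constant. For $\big||z|-1\big|<4\eta_0$ and $y\in T^{1,0}_{f_0(z)}M$ with $|y|_g<\e_0$, define
$$\Psi(z,y)=\Exp_{f_0(z),\,f_0(1/\bar z)}(y).$$
This map is holomorphic in $(z,y)$. The \emph{collar of width} $\eta$ is the annulus $1-\eta<|z|<1$.

\begin{defn}
Let $\delta_0$ be a small constant. The class $\A=\A(f_0)$ consists of the holomorphic maps $f:D\to M$ with the following two properties.
\begin{enumerate}
\item On some collar, $f(z)=\Psi(z,y(z))$ for a holomorphic section $y$ of $f_0^*T^{1,0}M$ with $|y|_g<\e_0$, and the radial limits satisfy $|y|_g\le\delta_0$ almost everywhere on $\T$.
\item Let $\sigma$ and $\sigma_0$ be holomorphic frames of $f^*K_M^{-1}$ over $D$ and of $f_0^*K_M^{-1}$ near $\bar D$. Write $\sigma=\gamma\,(\Lambda^n\p_y\Psi)\sigma_0$ on the collar. Then $\gamma$ has winding number zero.
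\end{enumerate}
\end{defn}

\begin{lma}\label{compact}
If $\e_1$ and $\delta_0$ are small, depending only on $(M,g)$ and $\Exp$, then every $f\in\A$ satisfies (1) on the collar of width $4\eta_0$, with $|y|_g\le\e_0/2$. Moreover
\begin{equation}\label{grad}
|f'(z)|_g\le C/\min(1-|z|,\eta_0).
\end{equation}
The class $\A$ is compact under locally uniform convergence.
\end{lma}

\begin{proof}
Suppose that (1) holds on the collar of width $\eta\le2\eta_0$. By \eqref{bochner}, the function $\log|y|_g^2+CS^2(1-|z|)^2$ is subharmonic there, and its second term is $O(\e_1^2)$. The two-constants theorem gives $|y|_g\le C\delta_0^{1/4}$ for $1-|z|\le3\eta/4$. Put $\e_2=\delta_0^{1/4}+\e_1$. The Cauchy estimates in a chart give $|f'|_g\le C\e_2/\eta$ on the circle $1-|z|=\eta/2$. Since $H_g\le0$, the same bound holds inside this circle.

Integrating along radii, we get $d(f(z),f_0(z))\le C\e_2$ on the collar of width $2\eta$. If $\e_2$ is small, (1) therefore holds on that collar, with $|y|_g\le\e_0/2$. Repeated doubling reaches the width $4\eta_0$. The Cauchy estimates and the maximum principle now give \eqref{grad}.

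Hence $\A$ is a normal family. If $f_j\to f$, the sections $y_j$ are uniformly bounded on a fixed collar, so their boundary values converge weakly. The bound in (1) is convex and passes to the limit. The winding number in (2) is locally constant.
\end{proof}

For a Hermitian metric $k$, put
$$p_k(z,y)=\log\frac{|(\Lambda^n\p_y\Psi)\sigma_0|_k^2}{|\sigma_0|_k^2}.$$
This function vanishes for $y=0$, and $|p_h|\le C$. For $f\in\A$, let $\psi_{f,k}$ be the function on $D$ determined by
$$\Delta\psi_{f,k}=-\Ric^k(f',\bar f'),\qquad \psi_{f,k}(z)-p_k(z,y(z))\to0\quad\text{as }|z|\to1 .$$
To construct it, write $\gamma=e^{\gamma_++\gamma_-}$, where $\gamma_+$ is holomorphic on $D$ and $\gamma_-$ is holomorphic across $\T$. Then subtract from $\log|\sigma|_k^2$ the function $2\mathrm{Re}\,\gamma_+$ and the Poisson integral of $2\mathrm{Re}\,\gamma_-+\log|\sigma_0|_k^2$.

For a closed disc $f_0$, the function $\psi_{f_0,k}$ is the potential with zero boundary values. We abbreviate $\psi_f=\psi_{f,h}$. Since $\av{\log|\gamma|^2}_r$ is independent of $r$, on the collar we have
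\begin{align}
\av{\psi_{f,k}}_r&=\av{p_k(z,y)+\psi_{f_0,k}}_r,\label{mean}\\
\psi_{f,k}(0)&=\log|\sigma(0)|_k^2-\av{\log|\gamma|^2}_r-\av{\log|\sigma_0|_k^2}_1.\label{centre}
\end{align}
By \eqref{mean} and \eqref{jensen}, $\psi_{f,k}(0)$ is continuous on $\A$.

Choose $\delta>0$ so that $|y|_k\le\delta$ implies $|y|_g\le\delta_0$. Define the barrier
$$B(f)=\big\langle-\log(1-|y|_k^2/\delta^2)\big\rangle_1\in[0,\infty],$$
where the integrand is $+\infty$ if $|y|_k\ge\delta$. The integrand is convex in $y$, so $B$ is lower semicontinuous on $\A$. Also $B(f_0)=0$.

\begin{lma}\label{var}
Let $f\in\A$ with $B(f)<\infty$. There are a holomorphic frame $e_1,\dots,e_n$ of $f^*T^{1,0}M$ and a holomorphic function $\beta$ on $D$ with the following properties.
\begin{enumerate}
\item The sections $\hat e_j=(\p_y\Psi)^{-1}e_j$ extend smoothly to $\T$ and are $k$-orthonormal there. Moreover
$$\log|e_1\wedge\dots\wedge e_n|_k^2=\psi_{f,k},\qquad|\beta(0)|=\delta e^{-B(f)}.$$
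\item Let $w\in\C^n$ be a unit vector, $e_w=\sum w_je_j$, and $\nu\in\{0,1\}$. There is a family $f_s\in\A$, holomorphic in $s$ near $0$, which equals $f$ at $s=0$ and has derivative $\xi=z^\nu\beta e_w$ there. If $\nu=1$, its centre is fixed. The functions $B(f_s)$ and $\psi_{f_s,k}(0)$ are smooth in $s$, and at $s=0$,
$$\Delta_sB(f_s)\le1,\qquad\Delta_s\psi_{f_s,k}(0)=-\Ric^k(\xi(0),\bar\xi(0)).$$
\end{enumerate}
\end{lma}

\begin{proof}
Take $1-\eta_0<r_1<r_2<1<r_3<1+\eta_0$. Consider a neighbourhood of the graph of $f$ in $D_{r_2}\times M$, and a neighbourhood of the zero section of $f_0^*T^{1,0}M$ over $r_1<|z|<r_3$. Choose them so that they correspond over $r_1<|z|<r_2$ under
$$(z,t)\mapsto\big(z,\Psi(z,y(z)+t)\big),$$
and glue them by this map. The result is a complex manifold with a submersion onto $D_{r_3}$ and a holomorphic section.

By Siu's theorem \cite{Siu} and the fibred tubular neighbourhood theorem \cite[\S3.3]{Fo}, a neighbourhood of this section is fibrewise biholomorphic to a neighbourhood of the zero section of $D_{r_3}\times\C^n$. We obtain a holomorphic map $G(z,t)\in M$, defined for $z\in D$ and $t$ in a fixed small ball of $\C^n$. It satisfies $G(z,0)=f(z)$, the derivative $\p_tG$ is invertible, and near $\T$,
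$$G(z,t)=\Psi\big(z,y(z)+V(z,t)\big).$$
Here $V$ is holomorphic across $\T$ and $V(z,0)=0$.

Every smooth positive definite matrix function on $\T$ has the form $(UU^*)^{-1}$, with $U$ holomorphic in $D$ and smooth and invertible on $\bar D$ \cite{WM,BR}. Thus we can choose $U$ so that the columns of $\p_tV(z,0)U(z)$ are $k$-orthonormal on $\T$. Let $e_j$ be the columns of $\p_tG(z,0)U(z)$. Let $\beta$ be the bounded outer function with $|\beta|=(\delta^2-|y|_k^2)/\delta$ on $\T$. Then (1) holds.

Put $f_s(z)=G(z,sz^\nu\beta(z)U(z)w)$. The corresponding section $y_s$ is holomorphic in $s$, and
$$y_s=y+sz^\nu\beta\,\hat e_w+O(|s\beta|^2).$$
So $(|y_s|_k^2-|y|_k^2)/(\delta^2-|y|_k^2)$ vanishes at $s=0$, and its $s$-derivatives are bounded uniformly on $\T$. Hence $f_s\in\A$ for small $s$, and we may differentiate $B(f_s)$ under the integral. The Levi form of the integrand on a vector $\dot y$ is at most
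$$\frac{\delta^2|\dot y|_k^2}{(\delta^2-|y|_k^2)^2}.$$
This equals $1$ for $\dot y=z^\nu\beta\hat e_w$, so $\Delta_sB\le1$.

Finally, use \eqref{centre} with the frames $\sigma_s$ given by $\Lambda^n\p_tG$. They depend holomorphically on $s$, so $\av{\log|\gamma_s|^2}_r$ is harmonic in $s$. This gives the last formula.
\end{proof}

Put $\Phi(f)=\log(1+|f'(0)|_g^2)$.

\begin{lma}\label{det}
Let $\tau>0$, and let $I$ be a continuous function on $\A$ which is harmonic along the families of Lemma \ref{var}. Then $\Phi+\psi_{f,k}(0)-I-\tau B$ attains its maximum on $\{f\in\A:f(0)=f_0(0)\}$. At a maximum point,
$$\delta^{2n}e^{-2nB(f)}\,|e_1\wedge\dots\wedge e_n(0)|_g^2\le\tau^ne^{(n+1)\Phi(f)}.$$
\end{lma}

\begin{proof}
The functional is upper semicontinuous on a compact set and is finite at $f_0$. At a maximum point use the families with $\nu=1$. For these, $f_s'(0)=f'(0)+s\beta(0)e_w(0)$. So the Levi form of $v\mapsto\log(1+|v|_g^2)$ at $f'(0)$ is at most $\tau$ on $\beta(0)e_w(0)$, for every unit $w$. The determinant of this Levi form relative to $g$ is $e^{-(n+1)\Phi(f)}$, and the claim follows.
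\end{proof}

\section{Positivity of the canonical bundle}

In this section we assume that there is no null line.

\begin{prop}\label{bounded}
We have $\psi_f\le C$ for every closed disc $f$.
\end{prop}

\begin{proof}
Let $\Theta(S)\ge0$ be the supremum of $\max\psi_{f_0}$ over closed discs of size at most $S$. Fix such a disc and a point $z_0\in D$, and put $L=\psi_{f_0}(z_0)$. Let $m$ be an automorphism of $D$ with $m(0)=z_0$. Since $m$ commutes with reflection in $\T$, we have $\A(f_0\circ m)=\A(f_0)\circ m$ and $\psi_{f\circ m}=\psi_f\circ m$.

Apply Lemma \ref{det} to $f_0\circ m$, with $k=h$, a fixed $\delta$, $I=0$ and $\tau=2n$. Write the maximum point as $f\circ m$ with $f\in\A(f_0)$, and let $\Phi,B$ be the values at $f\circ m$. Comparison with $f_0\circ m$, and the inequality of that lemma, give
$$L\le\Phi+\psi_f(z_0)-2nB,\qquad\psi_f(z_0)-2nB\le(n+1)\Phi+C.$$
Hence
\begin{equation}\label{two}
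L\le(n+2)\Phi+C,\qquad\psi_f(z_0)\ge L-\Phi .
\end{equation}
By \eqref{grad}, $\Phi\le2\log S+C$. Thus
\begin{equation}\label{loggrowth}
\Theta(S)\le C\log S+C .
\end{equation}
On the other hand, put $L'=\max(0,\sup_D\psi_f)$. Lemma \ref{schwarz}, \eqref{two} and $c\ge2$ give
$$L'\ge\psi_f(z_0)+c\Phi-C\ge L+\Phi-C\ge\frac{n+3}{n+2}L-C .$$

On the collar of width $\eta_0$, the function $\psi_f-p_h(z,y(z))$ has Laplacian $\theta(f_0')=O(S^2)$. It vanishes on $\T$ and is at most $L'+C$ on the inner circle. Let $0<t<1$ and $r=1-t\eta_0$. By the maximum principle,
$$\psi_f\le tL'+C\quad\text{on }r\le|z|<1 .$$
By \eqref{grad}, the closed disc $f_1(z)=f(rz)$ has size at most $CS/t$. Also $\psi_{f_1}(z)\ge\psi_f(rz)-tL'-C$. It follows that $\Theta(CS/t)\ge(1-t)L'-C$.

Fix $t$ so that $\lambda=(1-t)\frac{n+3}{n+2}>1$. We have found constants $C_1,C_2$ with
$$\Theta(C_1S)\ge\lambda\,\Theta(S)-C_2\qquad\text{for all }S\ge1 .$$
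If $\Theta(S)>C_2/(\lambda-1)$ for some $S$, then $\Theta(C_1^jS)$ grows exponentially in $j$. This contradicts \eqref{loggrowth}.
\end{proof}

\begin{prop}\label{ample}
The line bundle $K_M$ is ample.
\end{prop}

\begin{proof}
The envelope $x\mapsto\inf\{-\psi_f(0)\}$, taken over closed discs centred at $x$, is either $\theta$-plurisubharmonic or identically $-\infty$ \cite[Theorem 1.2]{LSWZ}. It lies between $-C$ and $0$ by Proposition \ref{bounded}. So $c_1(K_M)$ contains a positive current with zero Lelong numbers, and $K_M$ is nef by \cite[Corollary 6.4]{De}.

Let $\omega$ be the fundamental form of $h$, and let $0<\e<1$. By Cherrier's Hermitian version of the Aubin--Yau theorem \cite{Ch}, there is a smooth function $v$ with
$$\chi=\theta+\e\omega+\ddb v>0,\qquad\chi^n=e^v\omega^n.$$
Then $-\Ric^\chi=\chi-\e\omega\le\chi$. The maximum principle gives $v\le C$. We claim that $v\ge-C$, independently of $\e$.

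Let $x$ be a minimum point of $v$. For a closed disc $f$ centred at $x$,
$$\psi_{f,\chi}(0)=\psi_f(0)+v(x)-\av{v\circ f}_1\le\psi_f(0).$$
Lemma \ref{schwarz} and Proposition \ref{bounded} give $c\Phi(f)\le C-\psi_f(0)$. Therefore
\begin{equation}\label{J}
J(f):=\Phi(f)+\psi_{f,\chi}(0)\le C-\Phi(f).
\end{equation}
Let $J^*$ be the supremum of $J$ over closed discs centred at $x$. The constant disc shows that $0\le J^*\le C$.

For $z\in\T$, the number $p_\chi(z,y)$ is the value at $(f_0(z),y)$ of a smooth function near the zero section of $T^{1,0}M$ which does not depend on $f_0$. Its Levi form in $y$ at $y=0$ is $-\Ric^\chi\le\chi$. By Taylor's formula there is $\delta\le1$, depending on $\chi$ but not on $f_0$, such that for $z\in\T$ and $|y|_\chi\le\delta$,
$$|y|_g\le\delta_0,\qquad|p_\chi|\le1,\qquad p_\chi\le\mathrm{Re}\,Q(z,y)+2|y|_\chi^2 .$$
Here $Q$ is a holomorphic polynomial in $y$ without constant term, whose coefficients are smooth in $z$.

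Choose a closed disc $f_0$ centred at $x$ with $J(f_0)\ge J^*-\delta^2$. On $\A(f_0)$ put $I(f)=\av{\mathrm{Re}\,Q(z,y)}_1$. Monomials in $y$ are bounded holomorphic functions on the collar. Hence $I$ is continuous, and it is harmonic along holomorphic families.

Let $f$ be the maximum point in Lemma \ref{det}, with $k=\chi$ and $\tau=3\delta^2$. Put $f_r(z)=f(rz)$. Then
$$J_1:=\lim_{r\to1}J(f_r)=\Phi(f)+\psi_{f,\chi}(0)-\av{p_\chi(z,y)}_1 .$$
Since $\av{|y|_\chi^2}_1\le\delta^2B(f)$, we obtain
$$J^*-\delta^2\le\Phi(f)+\psi_{f,\chi}(0)-I(f)-3\delta^2B(f)\le J_1-\delta^2B(f).$$
As $J_1\le J^*$, this gives $B(f)\le1$ and $J_1\ge-1$. By \eqref{J}, $\Phi(f)\le C$, and hence $\psi_{f,\chi}(0)\ge-C$. Now
$$|e_1\wedge\dots\wedge e_n(0)|_h^2=e^{\psi_{f,\chi}(0)-v(x)}.$$
The powers of $\delta$ cancel in Lemma \ref{det}, and we conclude that $e^{-v(x)}\le C$. This proves the claim.

Let $\e\to0$. A subsequence of the forms $\chi$ converges to a closed positive current $T\in2\pi c_1(K_M)$. For every Hermitian metric $\alpha$ we have $\mathrm{tr}_\alpha\chi\ge n(e^{-C}\omega^n/\alpha^n)^{1/n}$. This inequality passes to $T$ and to its absolutely continuous part $T_{ac}$. Using a countable dense set of metrics $\alpha$, we get $T_{ac}^n\ge e^{-C}\omega^n$ almost everywhere.

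By Popovici's criterion \cite{Po}, a line bundle on a compact complex manifold is big if it has a positive curvature current $T$ with $\int T_{ac}^n>0$. So $K_M$ is big and $M$ is Moishezon. A Moishezon manifold without rational curves is projective \cite[Corollary 1.4.6]{BCHM}. A projective manifold of general type without rational curves has ample canonical bundle \cite[Lemma 2.1]{DT}.
\end{proof}

\section{Strong Maximum Principle}

\begin{thm}\label{SMP}
If there is a null line, then a null line passes through every point of $M$.
\end{thm}

\begin{proof}
Let $Z$ be the union of the null lines. It is closed by the Arzel\`a--Ascoli theorem. Suppose that $Z\ne M$. Some closed coordinate ball meets $Z$ in exactly one point $x_0$, which lies on its boundary. So there is $\varphi\in C^\infty(M)$ with
$$\varphi(x_0)=0,\qquad d\varphi(x_0)\ne0,\qquad\varphi<0\ \text{ on }Z\setminus\{x_0\}.$$
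Fix a smooth increasing function $\vartheta\le2$ with $\vartheta(t)=t$ for $t\le1$. For $\alpha,N>0$ put
$$\rho=\vartheta\big(N(e^{\alpha\varphi}-1)\big).$$

Let $\ell$ be a null line with $\ell(0)=x_0$. For large $R$, let $f_0(z)=\ell(Rz)$. This disc has size at most $R$, and $\psi_{f_0}=0$. We use Section 3 with $k=h$ and a fixed $\delta$. \emph{The constants $C$ below do not depend on $R$, $\alpha$ or $N$.}

For $f\in\A(f_0)$ put
$$u_f=c\log\big(|f'|_g^2/R^2\big)+\psi_f .$$
The functional $\rho(f(0))+u_f(0)-B(f)$ is upper semicontinuous and vanishes at $f_0$. Let $f$ be a maximum point over all of $\A(f_0)$, and write $u=u_f$.

\medskip
\noindent{\bf Step 1: the disc is almost null.}
Let $r_1=1-\eta_0$. By \eqref{grad}, $|f'|_g\le CR$ on $\bar D_{r_1}$. By \eqref{mean}, $|\av{\psi_f}_{r_1}|\le C$. Hence $\av u_{r_1}\le C$. The function $u$ is subharmonic by \eqref{subh}, the maximum value is non-negative, and $\rho\le2$. Therefore
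\begin{equation}\label{s1}
-2\le u(0)\le\av u_{r_1}\le C,\qquad B(f)\le C,\qquad\rho(f(0))\ge-C .
\end{equation}
From \eqref{jensen} and \eqref{subh},
\begin{equation}\label{s2}
\int_{D_{r_1}}\log\frac{r_1^2}{|z|^2}\,\mu(f')\,dA\le C .
\end{equation}
Since $|\theta|\le\Lambda\mu$, this gives $|\psi_f(0)|\le C$. Then \eqref{s1} gives $|f'(0)|_g\ge R/C$.

\medskip
\noindent{\bf Step 2: the frame does not degenerate at the centre.}
Let $e_j$ and $\beta$ be given by Lemma \ref{var}, and let $w$ be a unit vector. Put
$$m(r)=\av{\log|e_w|_h^2}_r,\qquad\hat m(r)=\av{\log|\hat e_w|_h^2}_r .$$
On the collar, $|m-\hat m|\le C$. By \eqref{bochner}, \eqref{subh} and Lemma \ref{mu}, the function $\log|e_w|_h^2+\Lambda u$ is subharmonic on $D$. With \eqref{s1}, this gives
\begin{equation}\label{s3}
m(r)\le m(r_1)+C\qquad\text{for }0\le r\le r_1 .
\end{equation}
The bundle $(f_0^*T^{1,0}M,h)$ is flat because $\ell$ is null. So $\hat m$ is a convex function of $\log r$ on the collar, and $\hat m(1)=0$. The circle of radius $r_1^2$ lies in the collar. Hence by \eqref{s3},
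$$\hat m(r_1)\le\tfrac12\hat m(r_1^2)\le\tfrac12\hat m(r_1)+C .$$
Thus $m(r_1)\le C$, and \eqref{s3} with $r=0$ gives $|e_w(0)|_h\le C$.

We also have $|e_1\wedge\dots\wedge e_n(0)|_h^2=e^{\psi_f(0)}\ge1/C$ and $1/C\le|\beta(0)|\le\delta$. So the vectors $\xi_j=\beta(0)e_j(0)$ satisfy
\begin{equation}\label{s4}
C^{-1}|w|\le\Big|\sum w_j\xi_j\Big|_h\le C|w|\qquad\text{for all }w\in\C^n .
\end{equation}

\medskip
\noindent{\bf Step 3: second variation.}
Use the families of Lemma \ref{var} with $\nu=0$. The vector $f_s'(0)$ is a non-vanishing holomorphic section of $T^{1,0}M$ along the curve $s\mapsto f_s(0)$. By \eqref{bochner}, \eqref{s4} and Lemma \ref{var}, we have $\Delta_su_{f_s}(0)\ge-C$ and $\Delta_sB(f_s)\le1$ at $s=0$. Since $f$ is a maximum point,
\begin{equation}\label{s5}
\sum_j\p\bar\p\rho(\xi_j,\bar\xi_j)\le C\qquad\text{at }f(0).
\end{equation}

Let $R\to\infty$ with $\alpha$ and $N$ fixed. By Step 1, a subsequence of the maps $z\mapsto f(z/R)$ converges to a non-constant entire curve with bounded derivative. By \eqref{s2}, their $\mu$-mass on any fixed disc is $O(1/\log R)$. So the limit is a rescaled null line, and the centres $f(0)$ converge to a point $x_N\in Z$.

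By \eqref{s1}, $-C/N\le e^{\alpha\varphi(x_N)}-1\le0$. Hence $x_N\to x_0$ as $N\to\infty$ with $\alpha$ fixed. Near $x_N$ we have $\rho=N(e^{\alpha\varphi}-1)$. Passing to the limit in \eqref{s5} and using \eqref{s4}, we obtain
$$N\alpha e^{\alpha\varphi(x_N)}\Big(C^{-1}\alpha\,|\p\varphi(x_N)|_h^2-C\|\varphi\|_{C^2}\Big)\le C .$$
Fix $\alpha$ so large that the expression in parentheses is positive at $x_0$. Letting $N\to\infty$ gives a contradiction.
\end{proof}

\begin{rem}
Sections 3 and 4 need only $H_g\le0$ and the trace of \eqref{D}, provided null lines are defined by the vanishing of $\mu$. The full inequality enters only in Step 2, where it keeps the centre of a large flat disc free to move in every direction.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
If there is no null line, then (1) holds by Proposition \ref{ample}. Otherwise (2) holds by Theorem \ref{SMP}. Suppose that both hold. Choose a smooth function $v$ with $\theta+\ddb v>0$, and a null line $\ell$. Since $\theta(\ell')=0$, the function $v\circ\ell$ is bounded and strictly subharmonic on $\C$. This is impossible.
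\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
No null line passes through a point where $H_g<0$ in all directions, or where $\Ric^h$ is negative definite. So (2) fails and $K_M$ is ample. The K\"ahler--Einstein metric is provided by the theorem of Aubin and Yau.
\end{proof}

\end{document}
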